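# An elementary proof of Marmon's bound for integral points on hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marmon proved that an integer polynomial in $n$ variables, of degree at least four and with non-singular leading form, has $O(B^{n-4+(37n-18)/(n^2+8n-4)})$ integer zeros of size at most $B$. We give a short proof in which all cancellation comes from geometric series. It yields a slightly smaller exponent and a constant independent of the coefficients.

## 1. Introduction

Let $f\in\mathbb Z[x_1,\dots,x_n]$ have degree $d$. We assume throughout that its leading form $F$ is non-singular, meaning that $\nabla F$ vanishes in $\overline{\mathbb Q}^{\,n}$ only at the origin. With $|x|=\max_i|x_i|$, put
$$N(f,B)=\#\{x\in\mathbb Z^n: f(x)=0,\ |x|\le B\}.$$

### Previous results

For $d\ge3$ and $n\ge5$, Heath-Brown [HB1] proved $N(f,B)\ll_F B^{n-3+15/(n+5)}$ by a $q$-analogue of van der Corput's method. Marmon [M1] sharpened this, and Salberger obtained the bound $B^{n-3+9/(n+2)}(\log B)^{n/2}$ (see [M2, §1]). For $d\ge4$, Marmon proved the following.

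**Theorem A** ([M2, Theorem 1.1]). *If $d\ge4$ and $B\ge1$, then*
$$N(f,B)\ll_F B^{n-4+\eta},\qquad \eta=\frac{37n-18}{n^2+8n-4}.$$

He also proved a version uniform in $F$, with an additional term $B^{n-3+\varepsilon}$ [M2, Theorem 1.2].

His proof works modulo a product of three primes. It rests on Deligne's Riemann hypothesis over finite fields, through estimates of Hooley and Katz. It also requires a study of the singular loci of twice-differenced complete intersections, using Bertini's theorem and a transfer from characteristic zero. The uniform version uses the determinant method as well.

I know of no other proof of Theorem A in full. The inductive treatment in [M3] also relies on Deligne's theorem, and two differencing steps there give the weaker exponent $n-4+48/(n+11)$ for $n\ge13$.

Further results are known in restricted ranges:

- For $d\ge5$ and large $n$, [M3] gives smaller exponents by differencing more often.
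- For forms with $d\ge50$ and $n\ge5$, Verzobio [V] obtains the bound $B^{n-3+\varepsilon}$.
- For forms with $n\ge2^{d+1}-3$, Diao and Wurzinger [DW] obtain the expected asymptotic formula for a weighted count.

### What is new

We give an elementary proof of the following stronger statement.

**Theorem 1.** *If $n\ge4$, $d\ge4$ and $B\ge2$, then*
$$N(f,B)\ll_{n,d}B^{n-\mu}(\log B)^{n+1},\qquad
\mu=\begin{cases}3/2,& n=4,\\[2pt] 3-\dfrac{9}{n+1},&5\le n\le14,\\[8pt] 4-\dfrac{34n-60}{n^2+5n-12},& n\ge15.\end{cases}$$

**Corollary 2.** *Theorem A holds for every $n$, with a constant depending only on $n$ and $d$.*

*Proof.* For $n\le3$ we have $\eta>3$, so the trivial bound $N(f,B)\le d(2B+1)^{n-1}$ suffices. For $n\ge4$ it is enough to check that $\mu>4-\eta$. When $n=4$ this reads $3/2>23/22$. In the other two ranges, $\mu-4+\eta$ equals respectively
$$\frac{n(n-4)(15-n)+3n+22}{(n+1)(n^2+8n-4)}\quad\text{and}\quad\frac{3n^2(n-15)+82n-24}{(n^2+5n-12)(n^2+8n-4)},$$
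and these are positive. ∎

In particular, the term $B^{n-3+\varepsilon}$ in Marmon's uniform theorem can be deleted. For $n\ge16$, Theorem 1 improves both Marmon's exponent and Salberger's. For $n\le15$, Salberger's exponent is at least as good as ours.

### The method

We use a modulus $rp^k$, where $r$ and $p$ are primes and $k\in\{2,3\}$. Differencing reduces the modulus to $p^2$. Modulo $p^2$, a polynomial is linear on each residue class modulo $p$, so the final sums are geometric series. The conditions $p\mid f(x)$ and $p\mid f(x+rh)$ are constant on these classes and are carried along unchanged. We need only the dimension of the variety they define, and nothing about its singularities.

The differencing is Heath-Brown's [HB1], and the idea of retaining both congruences is Salberger's (see [M2, §4]). Averaging over primes also appears in [HB1]. Linearization modulo $p^2$ is classical.

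## 2. Preliminaries

From now on, implied constants depend only on $n$ and $d$, and $B$ is large in terms of $n$ and $d$. Write
$$e(t)=e^{2\pi it},\qquad \mathcal L=(\log B)^n,\qquad \partial_hg=h\cdot\nabla g,$$
and let $\|t\|$ be the distance from $t$ to $\mathbb Z$. For a function $\phi$ on $\mathbb Z^n$ supported in $|x|\le B$, put $\mathbb E\phi=B^{-n}\sum_x\phi(x)$.

If $U$ is a set of residue classes of $\mathbb Z^n$ modulo $q$, then
$$|\mathbb E(1_U\phi)|^2\le \frac{\#U}{B^n}\sum_{|h|\le2B/q}\Big|\mathbb E\big(\phi(x+qh)\overline{\phi(x)}\big)\Big|. \tag{1}$$
To see this, apply Cauchy's inequality to the sum over the classes in $U$, extend the resulting sum to all classes, and expand the square.

A *variety* is a Zariski closed subset of an affine space over $\overline{\mathbb F}_p$. Its degree is the sum of the degrees of its irreducible components. We call it *bounded* if its degree is $O(1)$. For a form $G$ of degree $m\ge2$ over a field, possibly the zero form, put
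$$s(G)=\dim\{x\in\mathbb A^n:\nabla G(x)=0\}\in\{0,\dots,n\}.$$

Besides basic dimension theory, we use three textbook facts.

**(a)** *Bézout's inequality* [He, Theorem 1]: $\deg(X\cap Y)\le\deg X\cdot\deg Y$.

**(b)** *The dimension theorem* [Ha, I.7.1]: cones $X,Y\subset\mathbb A^l$ satisfy $\dim(X\cap Y)\ge\dim X+\dim Y-l$.

**(c)** *Elimination theory* [Ha, I.5.7A]: forms of given degrees have a common non-zero root over the algebraic closure if and only if finitely many integer polynomials in their coefficients vanish. These polynomials do not depend on the field.

For $t\ge1$, we have $s(G)\ge t$ exactly when $\nabla G$ has a non-zero root in common with every choice of $t-1$ linear forms. So by (c), the condition $s(G)\ge t$ is also given by finitely many integer polynomial equations in the coefficients of $G$, depending only on $n,m,t$.

Call a prime $q$ *good* if $s(F\bmod q)=0$. Our first lemma is a variant of [HB2, Theorem 4].

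**Lemma 3.** *In bounding $N(f,B)$, we may assume that the coefficients of $f$ have size at most $B^{O(1)}$, and that all but $O(1)$ primes $q>B^{1/2}$ are good.*

*Proof.* Among the polynomials defining the condition $s(G)\ge1$ in degree $d$, choose one, $\Delta$, with $\Delta(F)\ne0$.

Consider the space of rational polynomials of degree at most $d$ that vanish at all points counted by $N(f,B)$. It is defined by linear equations in $O(1)$ unknowns, with integer coefficients of size at most $B^d$. By Cramer's rule it has a basis $f_1,\dots,f_l\in\mathbb Z[x]$ with coefficients of size at most $B^{O(1)}$. Let $F_i$ be the degree $d$ part of $f_i$.

Since $f$ lies in this space, $\Delta(t_1F_1+\dots+t_lF_l)$ is a non-zero polynomial in $t$. Its degree is $O(1)$, so it is non-zero at an integer point $t$ with $|t|\ll1$. Replace $f$ by $\sum t_if_i$, which does not decrease $N(f,B)$.

Now $\Delta(F)$ is a non-zero integer of size at most $B^{O(1)}$. It has $O(1)$ prime factors exceeding $B^{1/2}$, and every prime not dividing it is good. ∎

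**Lemma 4.** *Let $V\subset\mathbb A^n$ be a bounded variety of dimension at most $D$. Let $1\le L\le p$, and let $A=A_1\times\dots\times A_n\subset\mathbb F_p^n$ with $\#A_i\ll L$.*

*(i) We have $\#(V\cap A)\ll L^D$. In particular, $\#V(\mathbb F_p)\ll p^D$.*

*(ii) Let $\Phi:\mathbb A^n\to\mathbb A^n$ be a polynomial map of degree $O(1)$ whose fibres have dimension at most $s$. Then*
$$\#\{u\in V(\mathbb F_p):\Phi(u)\in A\}\ll p^sL^{D-s}.$$

*Proof.* In both parts we use induction on $D$, and we may take $V$ irreducible of dimension $D$.

(i) If $D=0$, then $V$ is a point. Otherwise some coordinate $x_i$ is non-constant on $V$. The $O(L)$ slices $V\cap\{x_i=a\}$ with $a\in A_i$ have smaller dimension and are bounded by (a). Apply the induction hypothesis to each.

(ii) If $D\le s$, then (i) suffices, because $p^D\le p^sL^{D-s}$. Otherwise $V$ lies in no fibre, so some $\Phi_i$ is non-constant on $V$. Apply the induction hypothesis to the $O(L)$ slices $V\cap\{\Phi_i=a\}$ with $a\in A_i$. ∎

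The next lemma is known. It goes back to [HB1, Lemma 2] and [BH, Lemma 1], and appears in essentially this form in [DW, Lemma 2.4]. The diagonal argument in its proof is Birch's [B].

**Lemma 5.** *Let $p>d$, let $G$ be a form of degree $m$ over $\mathbb F_p$ with $3\le m\le d$, and let $1\le L\le p$. Then*
$$\sum_{h\in\mathbb Z^n,\ |h|\le2L}L^{s(\partial_hG)}\ll L^{n+s(G)}.$$

*Proof.* Consider the cone $W=\{(h,x)\in\mathbb A^{2n}:\nabla(\partial_hG)(x)=0\}$. Euler's identity gives
$$\nabla(\partial_hG)(h)=(m-1)\nabla G(h). \tag{2}$$
Hence $W$ meets the diagonal in dimension $s(G)$, and (b) gives $\dim W\le n+s(G)$.

For $0\le t\le n$, the set $Y_t=\{h:s(\partial_hG)\ge t\}$ is a bounded variety, by (a) and (c). The fibres of $W$ over $Y_t$ have dimension at least $t$, so $\dim Y_t\le n+s(G)-t$.

Each class modulo $p$ contains $O(1)$ vectors with $|h|\le2L$. By Lemma 4(i), only $O(L^{n+s(G)-t})$ of these vectors have $s(\partial_hG)=t$. Multiply by $L^t$ and sum over $t$. ∎

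## 3. Exponential sums modulo a prime power

Let $B^{1/2}\le P\le B$ and put $H=B/P$. By Lemma 3 and Chebyshev's estimate, we may fix a good prime $p\in(P,2P]$. Then
$$p>d,\qquad 1\le H\le p,\qquad B\le pH\le2B.$$
For $k\ge2$, put $\theta_k=2^{2-k}$.

**Proposition 6.** *Let $2\le k\le m\le d$. Let $g\in\mathbb Z[x]$ reduce modulo $p$ to a polynomial of degree at most $m$, with degree $m$ part $G$. Let $V\subset\mathbb A^n$ be a bounded variety of dimension at most $n-c$, and let $I\subset[-B,B]^n$ be a product of intervals. Then*
$$S:=B^{-n}\sum_{\substack{x\in I\cap\mathbb Z^n\\ x\bmod p\,\in V}}e\Big(\frac{g(x)}{p^k}\Big)\ll\mathcal L\,p^{-c}\min\big(1,\,H^{-\theta_k(n-c-s(G))}\big).$$

*Proof.* Write $s=s(G)$. Lemma 4(i) gives the trivial bound $S\ll p^{-c}$. We prove the other bound by induction on $k$.

*The case $k=2$.* Write $x=u+py$ with $0\le u_i<p$. Then
$$g(x)\equiv g(u)+p\,y\cdot\nabla g(u)\pmod{p^2}.$$
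For fixed $u$, each $y_i$ runs over an interval of length at most $2H$. Summing the geometric series gives
$$S\ll B^{-n}\sum_{u\in V(\mathbb F_p)}\ \prod_{i=1}^n\min\Big(H,\ \Big\|\frac1p\frac{\partial g}{\partial x_i}(u)\Big\|^{-1}\Big). \tag{3}$$

Every fibre of $\nabla g$ over $\overline{\mathbb F}_p$ has dimension at most $s$. Indeed, homogenize the equations $\nabla g(x)=v$ to degree $m-1$ with a new variable $x_0$. The resulting cone meets $x_0=0$ in $\{\nabla G=0\}$, so it has dimension at most $s+1$ by (b). Its slice $x_0=1$ therefore has dimension at most $s$.

Partition $\mathbb F_p$ into the sets
$$A_j=\{v:\ j\le H\|v/p\|<j+1\},\qquad 0\le j\le H.$$
Each has $O(p/H)$ elements, and on $A_j$ we have $\min(H,\|v/p\|^{-1})\ll H/(j+1)$. By Lemma 4(ii) with $L=p/H$, the number of $u\in V(\mathbb F_p)$ with $\nabla g(u)\in A_{j_1}\times\dots\times A_{j_n}$ is $O(p^{n-c}H^{-(n-c-s)})$. Summing over $j_1,\dots,j_n$ in (3), we obtain
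$$S\ll B^{-n}(H\log B)^n\,p^{n-c}H^{-(n-c-s)}\ll\mathcal L\,p^{-c}H^{-(n-c-s)}.$$

*The case $k\ge3$.* Apply (1) with $q=p$, $U=V(\mathbb F_p)$ and $\phi=1_I1_U\,e(g/p^k)$. This gives
$$|S|^2\ll p^{-c}H^{-n}\sum_{|h|\le2H}|S_h|.$$
Here $S_h$ is a sum of the same kind, with the same $V$, the box $I\cap(I-ph)$, the modulus $p^{k-1}$, and the integer polynomial
$$\frac{g(x+ph)-g(x)}p\equiv\partial_hg(x)\pmod p.$$
The induction hypothesis applies to $S_h$ with degree $m-1$ and form $\partial_hG$. Since $\theta_{k-1}=2\theta_k\le1$, Hölder's inequality and Lemma 5 give
$$|S|^2\ll\mathcal L\,p^{-2c}H^{-n}\sum_{|h|\le2H}H^{-2\theta_k(n-c-s(\partial_hG))}\ll\mathcal L\,p^{-2c}H^{-2\theta_k(n-c-s)}.$$
Taking square roots completes the induction. ∎

For $j\ge1$, let $\nu_j(x)=p^j$ if $|x|\le B$ and $p^j\mid f(x)$, and let $\nu_j(x)=0$ otherwise. For $j\ge2$, orthogonality gives
$$\nu_j(x)-\nu_{j-1}(x)=1_{|x|\le B}\;1_{p\mid f(x)}\sum_{\substack{a\bmod p^j\\ p\nmid a}}e\Big(\frac{af(x)}{p^j}\Big). \tag{4}$$
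The factor $1_{p\mid f(x)}$ may be included because the left side vanishes when $p\nmid f(x)$.

**Corollary 7.** *If $2\le k\le d$ and $P^{k-1}\le H^{\theta_k(n-1)}$, then $\mathbb E\nu_j\ll\mathcal L$ for $1\le j\le k$. In particular, $N(f,B)\ll\mathcal LB^nP^{-k}$.*

*Proof.* Lemma 4(i) gives $\mathbb E\nu_1\ll1$. For $2\le j\le k$, apply Proposition 6 to each term of (4), with $V=\{f=0\}$, $c=1$ and $G=aF$. This gives
$$\mathbb E(\nu_j-\nu_{j-1})\ll\mathcal L\,p^{j-1}H^{-\theta_j(n-1)}\ll\mathcal L.$$
Sum over $j$, and note that $p^kN(f,B)\le B^n\,\mathbb E\nu_k$. ∎

## 4. Proof of Theorem 1

For $n=4$, apply Corollary 7 with $k=2$ and $P=B^{3/4}$. From now on, let $n\ge5$.

### Step 1. Parameters

Put $R=B^\rho$ and $P=B^\beta$, where
$$\begin{aligned}
&k=2,\qquad\rho=\beta=\frac{n-2}{n+1}&&\text{if }5\le n\le14,\\[4pt]
&k=3,\qquad\rho=\frac{(n-2)(n+3)}{n^2+5n-12},\quad\beta=\frac{(n-2)(n-3)}{n^2+5n-12}&&\text{if }n\ge15.
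\end{aligned}$$
In both cases $\frac12\le\beta\le\rho<1$. Put $K=B/R$ and $\theta=\theta_k$, and take $H=B/P$ and $p$ as in §3. The exponents have been chosen so that
$$K^{n-2}=RP^k=B^\mu,\qquad H^{\theta(n-2)}=RP^{2k-2}. \tag{5}$$
It follows that $1\le K\le H^\theta\le p$ and that Corollary 7 applies.

### Step 2. Choice of the second prime

There are $\gg R/\log B$ good primes $r\in(R,2R]$ other than $p$. A non-zero value $f(x)$ with $|x|\le B$ has size at most $B^{O(1)}$, so it is divisible by $O(1)$ of them. Hence
$$\sum_r\mathbb E\big(1_{r\mid f}\,1_{f\ne0}\,\nu_{k-1}\big)\ll\mathbb E\nu_{k-1}\ll\mathcal L.$$
Fix one such $r$ whose term in this sum is $O(R^{-1}\mathcal L\log B)$. Put
$$\phi=\nu_k-\nu_{k-1},\qquad T=\mathbb E\big(1_{r\mid f}\,\phi\big).$$
We have $\phi\ge p^k/2$ at each point counted by $N(f,B)$, and $\phi\ge-\nu_{k-1}$ everywhere. Therefore
$$\tfrac12\,p^kB^{-n}N(f,B)\le T+O(R^{-1}\mathcal L\log B). \tag{6}$$

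### Step 3. Estimation of $T$

Since $r$ is good, $f$ has $O(r^{n-1})$ zeros modulo $r$. So (1) gives
$$T^2\ll R^{-1}K^{-n}\sum_{|h|\le2K}|C(h)|,\qquad C(h)=\mathbb E\big(\phi(x+rh)\phi(x)\big). \tag{7}$$
Only $O(1)$ of these $h$ vanish modulo $p$. For them, Corollary 7 gives
$$|C(h)|\le p^k\,\mathbb E(\nu_k+\nu_{k-1})\ll\mathcal LP^k. \tag{8}$$

Now let $h\not\equiv0\pmod p$. We claim that the bounded variety
$$V_h=\{x\in\overline{\mathbb F}_p^{\,n}:f(x)=f(x+rh)=0\}$$
has dimension at most $n-2$.

First, $f$ is irreducible over $\overline{\mathbb F}_p$. Otherwise $F=F_1F_2$ with non-constant forms $F_1,F_2$, and $\nabla F$ would vanish on the positive-dimensional cone $F_1=F_2=0$, although $p$ is good. Second, (2) shows that $\partial_hF\ne0$ modulo $p$. Thus $f(x+rh)-f(x)$ has degree exactly $d-1$ modulo $p$, with leading form $r\,\partial_hF$, and so is not a multiple of $f$. This proves the claim.

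By (4), we have $C(h)=\sum_{a,b}S_{a,b}$, where $a$ and $b$ run over the units modulo $p^k$. Here $S_{a,b}$ is the sum in Proposition 6 with
$$g(x)=af(x+rh)-bf(x),\qquad V=V_h,\qquad c=2,$$
taken over the box $|x|,|x+rh|\le B$. There are two kinds of pairs.

- **$a\not\equiv b\pmod p$.** There are at most $p^{2k}$ such pairs. Take $m=d$ and $G=(a-b)F$. Then $s(G)=0$, so
$$S_{a,b}\ll\mathcal L\,p^{-2}H^{-\theta(n-2)}.$$

- **$a\equiv b\pmod p$.** There are at most $p^{2k-1}$ such pairs. Take $m=d-1$ and $G=ar\,\partial_hF$. The hypothesis $d\ge4$ ensures that $m\ge k$. Since $1\le K\le H^\theta$,
$$S_{a,b}\ll\mathcal L\,p^{-2}\min\big(1,H^{-\theta(n-2-s(\partial_hF))}\big)\le\mathcal L\,p^{-2}K^{s(\partial_hF)-(n-2)}.$$

Lemma 5 gives $\sum_{|h|\le2K}K^{s(\partial_hF)}\ll K^n$. Inserting these bounds and (8) into (7), we find
$$T^2\ll\frac{\mathcal L}{R}\left(\frac{P^k}{K^n}+\frac{P^{2k-2}}{H^{\theta(n-2)}}+\frac{P^{2k-3}}{K^{n-2}}\right).$$
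By (5) and the inequality $2k-3\le k$, each term in the brackets is at most $1/R$. Hence $T\ll\mathcal L/R$, and (6) yields
$$N(f,B)\ll\frac{B^n\,\mathcal L\log B}{RP^k}=B^{n-\mu}(\log B)^{n+1}.$$
This proves Theorem 1, and with it Theorem A. ∎
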